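\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\Op}{O_{pol}(\Delta)}
\newcommand{\tO}{\widetilde O}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Killed fractional diffusions:\\ boundary corrections without the Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multidimensional differential equation driven by fractional Brownian motion of index $H$ is observed at the times $i\Delta$ and killed when it is seen outside a smooth time-dependent domain. We show that the resulting bias has an expansion with leading order $\Delta^H$. The leading term is removed by moving the boundary inwards by $c_H|n^*\sigma|\Delta^H$, where $n$ is the normal, $\sigma$ is the diffusion coefficient and $c_H>0$ depends on $H$ only. The remaining error is $O(\Delta^{H+\eps})$. The result holds for multiplicative noise when $H>1/4$, and for additive noise with a path-dependent drift for every $H\in(0,1)$. The boundary must be non characteristic, but no ellipticity or H\"ormander condition is needed. This extends the correction of Gobet and Menozzi for killed diffusions to nonlinear processes that are neither Markovian nor semimartingales. The proof replaces renewal theory and partial differential equations by an inequality which exchanges the small scales of two independent Gaussian paths.
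\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

Let $B$ be a $d'$-dimensional fractional Brownian motion (fBm) of index $H\in(0,1)$, and let $X$ be the $\R^d$-valued solution of
\begin{equation}\label{sde}
X_t=x+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dB_s,\qquad 0\le t\le T.
\end{equation}
Let $D_t=\{z:F(t,z)>0\}$ be a smooth family of domains. One may think of $F$ as the signed distance to $\partial D_t$, so that $\nabla F$ is the inward normal. Put $\tau=\inf\{t\le T:X_t\notin D_t\}$, with $\inf\emptyset=\infty$. For bounded H\"older functions $g,f,k$, the quantity to be computed is $\E[V_\tau]$, where
\[
V_t=g(X_T)Z_T\1_{t>T}+\int_0^{t\wedge T}Z_sf(s,X_s)\,ds,\qquad Z_s=\exp\Big(-\int_0^sk(r,X_r)\,dr\Big).
\]
Survival probabilities, mean exit times before $T$ and prices of knock-out options have this form.

In a simulation, or for a discretely monitored contract, the constraint is tested only at the times $t_i=i\Delta$. Short excursions are missed and the result is biased. For $a\in\R$, set
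\[
\tau^\Delta_a=\inf\big\{t_i\le T:\ F(t_i,X_{t_i})\le a\,\Delta^H|\nabla F\sigma|(t_i,X_{t_i})\big\}.
\]
The plain discrete exit time is $\tau_0^\Delta$. For elliptic diffusions ($H=1/2$), Gobet and Menozzi \cite{GM10} proved that the choice $a=0.5826\ldots$ lowers the error from order $\sqrt\Delta$ to $o(\sqrt\Delta)$. They ended their paper with the conjecture that the correction does not depend on the Markovian structure, and formulated it for It\^o processes.

Fractional noise is a severe test of this idea. When $H\ne1/2$ there is no Dirichlet problem for $\E[V_\tau]$, no renewal theorem for the overshoot and no optional stopping. When $H<1/2$ the bias also decays more slowly than in the Brownian case. Our main result (Theorem \ref{main}) is that the correction survives. There is a universal constant $c_H\in(0,\infty)$ such that
\[
\E[V_{\tau^\Delta_0}-V_\tau]=c_H\Lambda\,\Delta^H+O(\Delta^{H+\eps}),\qquad
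\E[V_{\tau^\Delta_{c_H}}-V_\tau]=O(\Delta^{H+\eps}),
\]
where $\Lambda$ is the sensitivity of $\E[V_\tau]$ to a displacement of the boundary.

\subsection{Contribution of the paper}

\begin{enumerate}
\item The expansion and the correction are proved for an abstract class of functionals of the noise (Theorem \ref{exp}). The distance to the boundary is only required to look locally like an fBm and to depend on the noise in a stable way. No equation is assumed.
\item The role of the overshoot is played by the \emph{gap} between the discrete and the continuous minimum of the distance. We find its limit law on the rare event that the path grazes the boundary (Theorem \ref{joint}). The gap is asymptotically independent of the level of the minimum and of the macroscopic path.
\item The tool is an exchange inequality for fBm (Lemma \ref{exchange}). It lets us substitute the small scales of a conditioned scalar fBm for those of the nonlinear process near its point of contact.
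\item The hypotheses are checked for \eqref{sde} in the whole range $H>1/4$ of the canonical rough path lift. The existence of $\Lambda$ is part of the conclusion.
\end{enumerate}

The scope has three limits. Payoffs which depend on the exit \emph{position} are not treated. The conjecture of \cite{GM10} is not claimed for arbitrary It\^o processes, but only for discretely observed killed functionals in our class. Finally, numerical schemes are covered when their strong order exceeds $H$ (Corollary \ref{scheme}). This includes Euler-type schemes for $H>1/2$ and for additive noise, but not the Euler scheme with multiplicative noise for $H\le1/2$.

\subsection{Comparison with results in the literature}

The boundary shift goes back to Siegmund \cite{Sie} and to Broadie, Glasserman and Kou \cite{BGK} for scalar Brownian motion. The Brownian gap was studied by Asmussen, Glynn and Pitman \cite{AGP}, and Dia and Lamberton \cite{DL} used it to treat jump-diffusions. In higher dimension, the order $\sqrt\Delta$ is established in \cite{GM04} for hypoelliptic diffusions, and as an upper bound in \cite{GM07} for It\^o processes. The expansion and the correction of \cite{GM10} require uniform ellipticity. The form of our shift is taken from that paper.

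For $H\neq1/2$, the results we know of concern the scalar Gaussian process. Bounds of order $\Delta^H$, in general up to logarithms, are given in \cite{BMNZ} for the expected maximum and in \cite{BJ} for Pickands constants. M\"onch \cite{Mon} studies the local structure of fBm at its maximum, together with sharp persistence asymptotics, in the rough regime. Our Proposition \ref{const}, which constructs $c_H$, is a statement of the same nature. It is only a tool here, and its proof does not use \cite{Mon}. Richard and Talay \cite{RT} pointed out the lack of bias-reducing schemes for fractional first passage times, and proposed a heuristic bridge correction. We know of no earlier error expansion or proved correction for the exit of a nonlinear fractional equation from a domain.

Lemma \ref{exchange} rests on the four-function Pr\'ekopa--Leindler inequality of Cordero-Erausquin and Maurey \cite{CEM}, tensorized in the manner of Ahlswede and Daykin \cite{AD}. Absorbing a small change of barrier by a Cameron--Martin shift is a classical device in persistence theory, see \cite{AuD}. We also use Molchan's persistence exponent \cite{Mol}.

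\subsection{Outline of the paper}

The assumptions are listed in Section \ref{s:not}. Section \ref{s:main} states the results and derives them from a two-sided local estimate. Section \ref{s:tech} proves that estimate and constructs $c_H$. The Appendix checks the abstract hypotheses for \eqref{sde}.

\subsection{General notation and assumptions}\label{s:not}

\subsubsection{Miscellaneous}
The law $\P$ of the two-sided fBm, with independent components of variance $|t|^{2H}$, lives on $\Omega=\{w\in C(\R,\R^{d'}):w_0=0\}$. The letter $\omega$ denotes a scalar two-sided fBm. We write $\|\cdot\|_\infty$ for the supremum over $[0,T]$, and $\br u=\max(|u|,\Delta)$.

A \emph{shift} is a smooth function $h$ with $h_0=0$ and $\dot h$ compactly supported. It belongs to the Cameron--Martin space $\cH$. We use the two norms
\[
\|h\|_{\cH}^2=C_H\int_\R|\widehat{\dot h}(\xi)|^2|\xi|^{2H-1}d\xi,\qquad
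\|h\|_*=\sup_{0\le s<t\le T}(t-s)^{-H}\int_s^t|\dot h|.
\]

Constants $C,c,\eps>0$ may change from line to line, and $\Delta$ is always small enough. A quantity is \emph{negligible}, or $\Op$, if it is $O(\Delta^n)$ for every $n$. We write $\alpha\preceq\alpha'$ when $\alpha\le(1+\Delta^\eps)\alpha'+\Delta^\eps$.

\subsubsection{Equations and domains}
\begin{itemize}
\item[\bf(E)] One of the following holds.
\begin{enumerate}
\item $H>1/4$, and $b,\sigma$ are smooth and bounded with all their derivatives. The equation is taken in the sense of Young for $H>1/2$, of Stratonovich for $H=1/2$, and of rough paths for $H<1/2$.
\item $H\in(0,1)$, $\sigma$ is constant, and the drift is a bounded measurable functional $b(t,(X_s)_{s\le t})$ which is Lipschitz for the supremum norm, uniformly in $t$.
\end{enumerate}
\item[\bf(D)] The function $F$ is smooth and bounded with all its derivatives, and $F(0,x)>0$. For some $a_0,r_0>0$, one has $|\nabla F\sigma|\ge a_0$ on $\{|F|\le r_0\}$.
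\end{itemize}

\subsubsection{The abstract class}
Let $\Omega_0\subset\Omega$ be a Borel set of full measure, stable under the addition of shifts. Let $w\mapsto(Y(w),v(w))$ be a Borel map from $\Omega_0$ to $C([0,T],\R\times\R^{d'})$ such that $Y_0=y_0>0$ is deterministic. For $s,t\in[0,T]$ and a fixed $\kappa\in(0,1]$, put
\[
R_{s,t}=Y_t-Y_s-v_s\cdot(w_t-w_s),\qquad
\|(v,R)\|=\|v\|_\infty+\sup_{s\ne t}\frac{|v_t-v_s|}{|t-s|^\kappa}+\sup_{s\ne t}\frac{|R_{s,t}|}{|t-s|^{H+\kappa}}.
\]
\begin{itemize}
\item[\bf(A)] There is a random variable $\cK$ with moments of all orders such that the following hold for all $w,w'\in\Omega_0$ and all shifts $h,h'$.
\begin{enumerate}
\item \emph{Causality.} If $h=0$ on $[0,s]$, then $(Y,v)(w+h)=(Y,v)(w)$ on $[0,s]$.
\item \emph{Local structure.} $\|(v,R)(w)\|\le\cK(w)$, and $\big||v_t|-1\big|\le\cK|Y_t|$ for all $t$.
\item \emph{Smooth perturbations.} If $\|h\|_*,\|h'\|_*\le1$, then
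\[\|(v,R)(w+h)-(v,R)(w+h')\|\le\cK(w)\|h-h'\|_*.\]
\item \emph{Rough perturbations.}
\[\|(Y,v)(w)-(Y,v)(w')\|_\infty\le(\cK(w)+\cK(w'))\|w-w'\|_\infty^\kappa.\]
\end{enumerate}
\end{itemize}
A \emph{weight} is a bounded Borel function $G$ on $\Omega_0$ which satisfies the bound (A4) in place of $(Y,v)$.

For a horizon $S\in(0,T]$, not necessarily on the grid, we set
\[
m=\min_{t\le S}Y_t,\qquad m^\Delta=\min_{t_i\le S}Y_{t_i},\qquad U^\Delta=\Delta^{-H}(m^\Delta-m).
\]
All estimates below are uniform in $S$. They depend on $G$ only through $\sup|G|$, $\kappa$ and $\cK$.

\section{Main results}\label{s:main}

\subsection{Controls concerning the gap}

Let $Q_\Delta$ be the distribution function of $-\min_{|u|\le1/\Delta}\omega_u$, conditionally on $\omega_j\ge0$ for all integers $|j|\le1/\Delta$.

\begin{prop}[The constant]\label{const}
For every $H\in(0,1)$ there is a distribution function $Q$ on $[0,\infty)$ such that $\int_0^\infty|Q_\Delta-Q|\,dy=O(\Delta^\eps)$. Its mean
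\[
c_H=\lim_{N\to\infty}\E\Big[\max_{|u|\le N}\omega_u\ \Big|\ \omega_j\le0\text{ for all integers }|j|\le N\Big]
\]
belongs to $(0,\infty)$.
\end{prop}

\begin{thm}[Joint limit law associated to the gap]\label{joint}
Assume {\rm(A)} and let $G$ be a weight. Then the limit
\[
\Gamma_S(G)=\lim_{\delta\downarrow0}\delta^{-1}\E[G\1_{0<m\le\delta}]
\]
exists, uniformly in $S$. For every bounded interval $I$ and every continuity point $y$ of $Q$,
\[
\Delta^{-H}\E\big[G\,\1_{m^\Delta\in\Delta^HI}\,\1_{U^\Delta\le y}\big]\xrightarrow[\Delta\to0]{}\Gamma_S(G)\,|I|\,Q(y).
\]
Moreover, $\Gamma_S(1)>0$ whenever $0<\P(m>0)<1$.
\end{thm}

\subsection{Error expansion and boundary correction}

\begin{thm}[First order expansion]\label{exp}
Assume {\rm(A)} and let $G$ be a weight. There is $\eps>0$ such that, uniformly in $S$ and for $a$ in a bounded set,
\[
\E[G\1_{m^\Delta>a\Delta^H}]-\E[G\1_{m>0}]=(c_H-a)\,\Gamma_S(G)\,\Delta^H+O(\Delta^{H+\eps}).
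\]
\end{thm}

Taking $H=1/2$ and $Y=1+\omega$, and comparing with \cite{Sie,BGK}, gives $c_{1/2}=-\zeta(1/2)/\sqrt{2\pi}$. We now return to \eqref{sde}. Let $\tau_\delta$ be the continuous exit time of $X$ from $\{F>\delta|\nabla F\sigma|\}$.

\begin{thm}[Boundary correction]\label{main}
Assume {\rm(E)} and {\rm(D)}, and let $g,f,k$ be bounded and H\"older continuous. Then $\Lambda=\lim_{\delta\downarrow0}\delta^{-1}\E[V_\tau-V_{\tau_\delta}]$ exists. For some $\eps>0$, uniformly for $a$ in a bounded set,
\[
\E[V_{\tau_a^\Delta}-V_\tau]=(c_H-a)\,\Lambda\,\Delta^H+O(\Delta^{H+\eps}).
\]
In particular, the shift $a=c_H$ leaves an error $O(\Delta^{H+\eps})$.

If $f=0$, $\inf g>0$ and $0<\P(\tau>T)<1$, then $\Lambda>0$. In that case the error is exactly of order $\Delta^H$ for every $a\neq c_H$.
\end{thm}

\begin{cor}[Numerical schemes]\label{scheme}
In Theorem \ref{main}, let $f=k=0$, $g$ be Lipschitz and $T/\Delta$ be an integer. Let $X^\Delta$ satisfy $\max_i\|X^\Delta_{t_i}-X_{t_i}\|_{L^p}=O(\Delta^{H'})$ for some $H'>H$ and all $p<\infty$. Then the expansion remains true when $V_{\tau_a^\Delta}$ is computed from $X^\Delta$.
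\end{cor}

For smooth bounded time-homogeneous coefficients, the corollary applies to two standard schemes.
\begin{itemize}
\item For $H>1/2$, the modified Euler scheme of \cite{HLN} has every strong order below $\min(2H-\frac12,1)$.
\item For $\sigma=\mathrm{Id}$ and any $H$, the Euler scheme has every strong order below $\min(H+\frac12,1)$, by \cite[Theorem 2.1]{BDG}.
\end{itemize}

\subsection{Proof of Theorems \ref{joint}, \ref{exp} and \ref{main}}

By linearity we may assume $1\le G\le2$, and we do so until the end of Section \ref{s:tech}. Put
\[
N(I,y)=\frac{\E[G\,\1_{m^\Delta\in\Delta^HI}\,\1_{U^\Delta\le y}]}{\Delta^H|I|},\qquad \Gamma_\Delta=N([0,1],\infty).
\]
The following estimate is proved in Section \ref{s:tech}.

\begin{prop}[Two-sided local estimate]\label{core}
Assume {\rm(A)}. There are $y_*\to\infty$ with $y_*=\Delta^{-o(1)}$, and $\eta\in[2\Delta,\Delta^\eps]$, such that $\P(U^\Delta>y_*)=\Op$ and
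\[
\Gamma_\Delta\,Q_\Delta(y-4\eta)\preceq N(I,y)\preceq\Gamma_\Delta\,Q_\Delta(y+4\eta)
\]
for all $y\in[0,2y_*]$ and all intervals $I\subset[-2y_*,2y_*]$ with $|I|\ge\Delta$.
\end{prop}

\subsubsection{Error expansion}
Let $|a|,|a'|\le A$, and put $M=y_*+A$ and $L=\Delta^{-H}m^\Delta$. On $\{U^\Delta\le y_*\}$,
\[
\1_{m^\Delta>a\Delta^H}-\1_{m>a'\Delta^H}=\1_{a<L\le M}-\1_{a'+U^\Delta<L\le M}.
\]
Cut $(a',M]$ into intervals $(z_j,z_{j+1}]$ of length between $\eta/2$ and $\eta$. When $L\in(z_j,z_{j+1}]$, the event $\{a'+U^\Delta<L\}$ lies between $\{U^\Delta\le z_j-a'\}$ and $\{U^\Delta\le z_{j+1}-a'\}$. Apply Proposition \ref{core} to each interval, and also to $(a,M]$. By Proposition \ref{const}, $\int_0^{M-a'}Q_\Delta=M-a'-c_H+O(\Delta^\eps)$. We obtain
\begin{equation}\label{pre}
\E[G\1_{m^\Delta>a\Delta^H}]-\E[G\1_{m>a'\Delta^H}]=\Delta^H\big\{(c_H+a'-a)\Gamma_\Delta+O(\Delta^\eps(1+\Gamma_\Delta))\big\}.
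\end{equation}

Let $\pi(\delta)=\delta^{-1}\E[G\1_{0<m\le\delta}]$. Subtracting the instance $a'=0$ of \eqref{pre} from the instances $a'\in[\frac12,1]$ gives
\[
1+\pi(\delta)=(1+\Gamma_\Delta)(1+O(\Delta^\eps)),\qquad \Delta^H/2\le\delta\le\Delta^H.
\]
The oscillation of $\log(1+\pi)$ on $[\delta/2,\delta]$ is therefore $O(\delta^\eps)$. Sum this over dyadic scales, starting from a fixed $\delta_0$, where $\pi\le2/\delta_0$. It follows that $\pi(\delta)$ converges at a polynomial rate to a limit $\Gamma_S(G)$ which is bounded uniformly in $S$, and that $\Gamma_\Delta=\Gamma_S(G)+O(\Delta^\eps)$. Now \eqref{pre} with $a'=0$ is Theorem \ref{exp}. The limit law in Theorem \ref{joint} follows from Propositions \ref{const} and \ref{core}.

It remains to prove positivity. Suppose $0<\P(m>0)<1$. Shifts are dense in $\cH$, so the zero-one law \cite[Section 2.5]{Bog} provides a shift $h$ with $\P(m(w)>0\ge m(w+h))>0$. By (A3), applied at finitely many points of the segment, $\theta\mapsto m(w+\theta h)$ is a.s.\ Lipschitz on $[0,1]$. Hence there are $M<\infty$ and a set of positive probability on which:
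\begin{itemize}
\item $m(w)>1/M$ and $m(w+h)\le0$;
\item the Lipschitz constant is at most $M$;
\item the Cameron--Martin densities of the shifts $-\theta h$, $\theta\in[0,1]$, are at least $1/M$.
\end{itemize}
On that set, for $\delta<1/M$, the values of $\theta$ with $0<m(w+\theta h)\le\delta$ have measure at least $\delta/M$. Averaging the Cameron--Martin formula over $\theta$ gives $\P(0<m\le\delta)\ge c\delta$. \qed

\subsubsection{Boundary correction}
Choose a smooth $\varsigma\ge c$, bounded with all its derivatives, which equals $|\nabla F\sigma|$ on $\{|F|\le r_0/2\}$. Put
\begin{equation}\label{Y}
\tilde F=F/\varsigma,\qquad Y_t=\tilde F(t,X_t),\qquad v_t=(\nabla\tilde F\sigma)^*(t,X_t).
\end{equation}
We show in the Appendix that (A) holds, and that bounded H\"older functionals of the path $X$ are weights.

For small $|\delta|$ we have $\{F>\delta|\nabla F\sigma|\}=\{\tilde F>\delta\}$. With horizon $S$, it follows that $\{\tau_a^\Delta>S\}=\{m^\Delta>a\Delta^H\}$ and $\{\tau_\delta>S\}=\{m>\delta\}$. Since
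\[
V_t=g(X_T)Z_T\1_{t>T}+\int_0^TZ_Sf(S,X_S)\1_{t>S}\,dS,
\]
Theorem \ref{main} follows from Theorems \ref{joint} and \ref{exp} by integration in $S$, with
\[
\Lambda=\Gamma_T(g(X_T)Z_T)+\int_0^T\Gamma_S(Z_Sf(S,X_S))\,dS.
\]

For Corollary \ref{scheme}, let $\eps'=(H'-H)/2$. Outside a negligible event, $\max_i|X^\Delta_{t_i}-X_{t_i}|\le\Delta^{H+\eps'}$. The survival event of the scheme then lies between the two events $\{m^\Delta>(a\pm C\Delta^{\eps'})\Delta^H\}$. By Theorem \ref{exp}, their probabilities differ by $O(\Delta^{H+\eps})$. Replacing $g(X_T^\Delta)$ by $g(X_T)$ costs $O(\Delta^{H'})$. \qed

\section{Technical results concerning the gap}\label{s:tech}

Since $\cK$ has all moments, there is a deterministic $K=K(\Delta)\ge\log(1/\Delta)$ with $K=\Delta^{-o(1)}$ and $\P(\cK>K)=\Op$. Call a path \emph{good} if
\[
|w_t-w_s|\le K\br{t-s}^H\qquad\text{for }|s|,|t|\le2T+4.
\]
Let $\cG$ be the set of good $w\in\Omega_0$ with $\cK(w)\le K$. By Gaussian concentration, $\cG^c$ is negligible.

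We write $\alpha\lesssim\alpha'$, or $\alpha=\tO(\alpha')$, when $|\alpha|\le K^C\alpha'$. Such a factor is absorbed by any positive power of $\Delta$. Put $y_*=K^3$. On $\cG$, (A2) gives
\begin{equation}\label{modulus}
|Y_t-Y_s|\le y_*\br{t-s}^H,\qquad\text{and so}\qquad U^\Delta\le y_*.
\end{equation}

Let $J\ni0$ be an interval, $y\in[0,\infty]$ and $\eta\in\R$. We denote by $\cC(y,\eta;J)$ the set of continuous functions $\varphi$ with $\varphi_0=0$ such that
\[
\varphi_u\ge-\eta|u|^H\quad(u\in J\cap\Delta\Z),\qquad \varphi_u\ge-y\Delta^H-\eta\br u^H\quad(u\in J).
\]
For $\eta=0$, this says that $0$ is a grid minimizer and that the rescaled gap is at most $y$. A positive $\eta$ relaxes the constraint and a negative $\eta$ tightens it. A perturbation vanishing at $0$ and bounded by $\eta'\br u^H$ maps $\cC(y,\eta;J)$ into $\cC(y,\eta+\eta';J)$.

Fix a smooth even $\vartheta$, nonincreasing on $\R_+$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\Delta\le l\le2$ put
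\[
\psi_l(u)=|u|^H\big(\vartheta(u/l)-\vartheta(2u/\Delta)\big).
\]
This is a nonnegative shift, supported in $[-2l,2l]$ and equal to $|u|^H$ for $\Delta\le|u|\le l$. It satisfies $|\dot\psi_l|\le C|u|^{H-1}$. It is also a telescoping sum of $O(\log(1/\Delta))$ dyadic pieces, whose Cameron--Martin norms are bounded by scaling. Hence, for $t\ge2l$, the translate $\psi_l(\cdot-t)$ has $*$-norm at most $C$, and both it and $\psi_l$ have $\cH$-norm $\tO(1)$.

We use four lemmas, proved in Section \ref{s:lem}.

\begin{lem}[Small shifts]\label{shift}
Let $\chi$ be a scalar shift with $\|\chi\|_\cH\le\Delta^c$. Let $e(w)\in\R^{d'}$ satisfy $|e|\le1$ and $e(w+\xi\chi)=e(w)$ for all $\xi\in\R^{d'}$. Then, for measurable $0\le\Theta\le\Delta^{-C}$,
\[
\E[\Theta(w+e\chi)]=(1+O(\Delta^{c/2}))\,\E[\Theta]+\Op.
\]
\end{lem}

In particular $w+e\chi\in\cG$ outside a negligible event. We use this without further mention.

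For $\gamma,r>0$ let $\lambda(u)=(1+|u/r|^\gamma)^{-1}$. The \emph{exchange} of two scalar paths is
\[
\omega'=(1-\lambda)\omega+\lambda\tilde\omega,\qquad\tilde\omega'=\lambda\omega+(1-\lambda)\tilde\omega.
\]
Thus $\omega'$ is close to $\tilde\omega$ at scales much smaller than $r$, and close to $\omega$ at scales much larger than $r$.

\begin{lem}[Exchange inequality]\label{exchange}
There is $\gamma\in(0,H]$, depending only on $H$, with the following property for every $r>0$. If $A_1,\dots,A_4$ are Borel sets of scalar paths and the exchange maps $A_1\times A_2$ into $A_3\times A_4$, then
\[
\P(A_1)\P(A_2)\le\P(A_3)\P(A_4).
\]
\end{lem}

From now on $\gamma$ is this exponent and $r=\Delta^{1/2}$.

\begin{lem}[Exchange of constraints]\label{constr}
Let $J,\tilde J\subset[-2,2]$ be intervals containing $[-\Delta^{1/4},\Delta^{1/4}]$, and let $y,y'\le3y_*$ and $\eta\ge0$. Suppose that $\omega\in\cC(y,\eta;J)$ and $\tilde\omega\in\cC(y',\eta;\tilde J)$, and that $|\omega_u|,|\tilde\omega_u|\le K\br u^H$ for $|u|\le T+2$. Then
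\[
\omega'\in\cC(y',\eta+\Delta^{\gamma/5};J),\qquad
\tilde\omega'\in\cC(y,\eta+\Delta^{\gamma/5};\tilde J),\qquad
\sup_{|u|\le T}|\omega'_u-\omega_u|\lesssim\Delta^{\gamma/2}.
\]
\end{lem}

We now fix the intermediate scales:
\begin{equation}\label{scales}
\ell=\Delta^{\eps_0},\qquad\rho=\ell^7,\qquad\rho'=\rho\log^2(1/\Delta),\qquad\eta=\rho\,\ell^{-H-\kappa/2}\le\ell^{11/2}.
\end{equation}
Here $\eps_0>0$ is so small that $\rho^{d'+1}\ge\Delta^{(1-H)\gamma\kappa^2/9}$.

\begin{lem}[Two near contacts]\label{double}
Assume {\rm(A)}. Let $I,I'\subset[0,S]$ be closed sets of diameter at most $\ell/4$, at distance at least $\ell/2$ from each other. For $\delta,\delta'\le\ell$,
\[
\P\big(|\min_IY|\le\delta,\ |\min_{I'}Y|\le\delta'\big)\le C\ell^{-2}\delta\delta'+\Op.
\]
\end{lem}

\subsection{Proof of Proposition \ref{const}}

For $q\in[1,2]$ let $p_q(y,\eta')=\P(\omega\in\cC(y,\eta';[-q,q]))$. By scaling,
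\[
Q_{\Delta/q}(y)=p_q(y,0)/p_q(\infty,0).
\]
We first claim that
\begin{equation}\label{pbounds}
c\Delta\le p_q(\infty,0)\le\Delta.
\end{equation}
Let $n=\lfloor q/\Delta\rfloor$. By scaling and stationarity of the increments, $p_q(\infty,0)$ is the probability that a given integer $j$ minimizes $\omega$ over $\{j-n,\dots,j+n\}$. For $j=0,\dots,n$ these events are a.s.\ disjoint, which gives the upper bound. For $j=n,\dots,2n$, their union contains the event that the minimizer over $\{0,\dots,3n\}$ lies in the middle third. The probability of that event is bounded below, by scaling and because fBm has full support. This gives the lower bound.

Adding $\eta'\psi_2$ maps $\cC(y,\eta';[-q,q])$ into $\cC(y+\eta',0;[-q,q])$. By Lemma \ref{shift},
\begin{equation}\label{prelax}
p_q(y,\eta')\le(1+\Delta^\eps)\,p_q(y+\eta',0)+\Op,\qquad 0\le\eta'\le\Delta^c.
\end{equation}
On good paths the rescaled gap is at most $K$. By \eqref{pbounds} and Gaussian tails, both $1-Q_{\Delta/q}(y_*)$ and $\int_{y_*}^\infty(1-Q_{\Delta/q})$ are negligible.

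Let $\eta'=\Delta^{\gamma/5}$, $q,q'\in[1,2]$ and $y\le y_*$. Lemmas \ref{exchange} and \ref{constr} give
\[
p_q(y,0)\,p_{q'}(y_*,0)\le p_q(y_*,\eta')\,p_{q'}(y,\eta')+\Op.
\]
Use \eqref{prelax} and divide by $p_q(\infty,0)p_{q'}(\infty,0)$. We get
\[
Q_{\Delta/q}(y)\le Q_{\Delta/q'}(y+\eta')+C\Delta^\eps.
\]
Exchanging $q$ and $q'$ and integrating in $y$ gives $\int_0^\infty|Q_{\Delta/q}-Q_{\Delta/q'}|=O(\Delta^\eps)$. Summing over dyadic scales shows that $Q_\Delta$ converges in the Wasserstein distance $W_1$ at a polynomial rate. In particular $c_H<\infty$.

Suppose that $c_H=0$. The mean of $Q_\Delta$ is then $O(\Delta^{2\eps})$ for some $\eps>0$, so $Q_\Delta(\Delta^\eps)\ge1/2$. By \eqref{pbounds},
\[
\P\big(\omega\ge-\Delta^{H+\eps}\text{ on }[-1,1]\big)\ge c\Delta/2.
\]
Fix an integer $M$. On this event, $\omega_u\ge-M^H\Delta^\eps|u|^H$ at all points of $(\Delta/M)\Z\cap[-1,1]$. By \eqref{prelax} and \eqref{pbounds}, applied with step $\Delta/M$ and $y=\infty$, its probability is at most $2\Delta/M+\Op$. This is a contradiction for $M>4/c$. \qed

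\subsection{Proof of Proposition \ref{core}}

We record two consequences of (A1) and (A3). Write $Y_{s,t}=Y_t-Y_s$. Let $w\in\cG$, and let $h$ be a shift with $\|h\|_*\le1$ which vanishes on $[0,s_0]$. Then $|v_s(w+h)-v_s(w)|\lesssim\|h\|_*(s-s_0)_+^\kappa$. From the definition of $R$,
\begin{equation}\label{lin}
\big|Y_{s,t}(w+h)-Y_{s,t}(w)-v_s(w)\cdot(h_t-h_s)\big|\lesssim\|h\|_*\big((s-s_0)_+^\kappa\br{t-s}^H+|t-s|^{H+\kappa}\big).
\end{equation}
In particular $|Y_{s,t}(w+h)-Y_{s,t}(w)|\lesssim\|h\|_*\br{t-s}^H$.

Next let $e_s=v_s/|v_s|$, with $e_s=0$ if $v_s=0$. Let $\chi_s$ be a rescaled copy of a fixed smooth step, equal to $0$ before $s\ge0$ and to $1$ after $s+\ell/4$. Both of its norms are at most $C\ell^{-H}$. For $w\in\cG$, $|\zeta|,|\zeta'|\le\ell$ and $s+\ell/4\le t\le s+\ell$,
\begin{equation}\label{slope}
Y_t(w+\zeta e_s\chi_s)-Y_t(w+\zeta'e_s\chi_s)=(\zeta-\zeta')\big(|v_s|+\tO(\ell^\kappa)\big).
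\end{equation}
By causality, Lemma \ref{shift} applies with $e=e_s$ to any small scalar shift vanishing on $[0,s]$.

Let $Y^i_u=Y_{t_i+u}-Y_{t_i}$ for $u\in J_i=[-t_i,S-t_i]$, and let $A_i(y,\eta')=\{Y^i\in\cC(y,\eta';J_i)\}$. Let $\phi_\rho$ be the probability density proportional to $e^{-|z|/\rho}$, on $\R$ or on $\R^{d'}$ according to its argument. Define
\[
\Sigma(y,\eta')=\sum_{t_i\le S}\E\big[G\,\phi_\rho(Y_{t_i})\,\1_{A_i(y,\eta')}\big].
\]
The values and the mass of $\phi_\rho$ outside $\{|z|\le\rho'\}$ are negligible. By \eqref{modulus}, $Y\ge y_0/2$ on $[0,3\ell]$ when $w\in\cG$. So only the indices with $t_i\ge3\ell$ matter, in $\Sigma$ and in $N$. In Steps 1 to 3, $y,y'\in[0,3y_*]$.

\medskip\noindent\textbf{Step 1: spreading the level.} We prove that
\begin{equation}\label{step1}
\Sigma(y,-\eta)\preceq N(I,y)\preceq\Sigma(y,\eta).
\end{equation}
Let $E_i$ be the event that $t_i$ is the first grid minimizer of $Y$ and $U^\Delta\le y$. Then $A_i(y,-\eta/2)\subset E_i\subset A_i(y,0)$. Put
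\[
\Theta_i=G\,\1_{Y_{t_i}\in\Delta^HI}\,\1_{E_i},\qquad\text{so that}\qquad\Delta^H|I|\,N(I,y)=\sum_i\E[\Theta_i].
\]
Let $s=t_i-\ell$ and $w^\zeta=w-\zeta e_s\chi_s$. By Lemma \ref{shift},
\begin{equation}\label{avg}
\E[\Theta_i]=(1+O(\Delta^\eps))\,\E\int_{|\zeta|\le2\rho'}\phi_\rho(\zeta)\,\Theta_i(w^\zeta)\,d\zeta+\Op.
\end{equation}

Fix $w\in\cG$. If $|Y_s|>\ell^{H/2}$, then by \eqref{modulus} and \eqref{lin} the integrand vanishes and $\phi_\rho(Y_{t_i})$ is negligible. Otherwise $|v_s|=1+O(\Delta^\eps)$ by (A2). By \eqref{slope}, all difference quotients of $\zeta\mapsto Y_{t_i}(w^\zeta)$ then equal $-1+O(\Delta^\eps)$.

The set of $|\zeta|\le2\rho'$ with $Y_{t_i}(w^\zeta)\in\Delta^HI$ is therefore an interval of length at most $(1+O(\Delta^\eps))\Delta^H|I|$. If $|Y_{t_i}(w)|\le\rho'$, its length is also at least $(1-O(\Delta^\eps))\Delta^H|I|$. On this interval $\zeta=Y_{t_i}(w)+O(\rho\Delta^\eps)$, so that
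\[
\phi_\rho(\zeta)=(1+O(\Delta^\eps))\,\phi_\rho(Y_{t_i}(w)).
\]
When $w^\zeta\in\cG$, we also have $G(w^\zeta)=(1+O(\Delta^\eps))G(w)$.

Finally, \eqref{lin} gives $|Y^i_u(w^\zeta)-Y^i_u(w)|\lesssim\rho\ell^{-H}\br u^H$, which is less than $\frac\eta2\br u^H$. Hence
\[
w\in A_i(y,-\eta)\ \Longrightarrow\ w^\zeta\in E_i\ \Longrightarrow\ w\in A_i(y,\eta).
\]
Insert these facts in \eqref{avg}, sum over $i$ and divide by $\Delta^H|I|$. This gives \eqref{step1}.

\medskip\noindent\textbf{Step 2: tightening the constraints.} We prove that
\begin{equation}\label{step2}
\Sigma(y,\eta)\preceq\Sigma(y+3\eta,-\eta).
\end{equation}
Let $s=t_i-2\ell$ and $h=4\eta\,e_s\,\psi_\ell(\cdot-t_i)$. Take $w\in\cG\cap A_i(y,\eta)$ with $|Y_{t_i}|\le\rho'$ and $w+h\in\cG$. By (A2), $v_{t_i}\cdot e_s=1+o(1)$.

Since $h_s=h_{t_i}=0$, estimate \eqref{lin} with base point $s$ shows that $Y_{t_i}$ moves by $\tO(\eta\ell^{H+\kappa})=\tO(\rho\ell^{\kappa/2})$. So $G\phi_\rho(Y_{t_i})$ changes by a factor $1+O(\Delta^\eps)$. With base point $t_i$, the same estimate gives, for $|u|\le\ell$,
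\[
Y^i_u(w+h)-Y^i_u(w)=4\eta(1+o(1))\psi_\ell(u)+\tO(\eta\ell^\kappa\br u^H).
\]
The right side is at least $2\eta|u|^H$ for $\Delta\le|u|\le\ell$, and at least $-\eta\Delta^H$ for $|u|\le\Delta$. Therefore
\[
Y^i(w+h)\in\cC(y+3\eta,-\eta;J_i\cap[-\ell,\ell]).
\]

Let $\eta_1=K^C\eta$ with $C$ large enough. By \eqref{lin}, $Y(w+h)\ge-\eta_1$ on $[0,S]$. If $Y_t(w+h)>\eta_1$ whenever $|t-t_i|\ge\ell$, then $w+h\in A_i(y+3\eta,-\eta)$. Otherwise $w+h$ belongs to the event $B_i$ defined by the following conditions:
\begin{itemize}
\item $t_i$ is the unique grid minimizer of $Y$ within distance $\ell$ of $t_i$, and $|Y_{t_i}|\le2\rho'$;
\item $m\ge-\eta_1$, and $Y_t\le\eta_1$ for some $t\le S$ with $|t-t_i|\ge\ell$.
\end{itemize}
Lemma \ref{shift} now yields
\[
\Sigma(y,\eta)\preceq\Sigma(y+3\eta,-\eta)+C\rho^{-1}\sum_i\P(B_i).
\]

Cover $[0,S]$ by $O(1/\ell)$ closed intervals of length at most $\ell/4$. For one such interval $I_0$, the events $B_i$ with $t_i\in I_0$ are disjoint. On their union, $|\min_{I_0\cap\Delta\Z}Y|\le2\rho'$, and $|\min_{I'}Y|\le\eta_1$ for some interval $I'$ of the cover at distance at least $\ell/2$ from $I_0$. By Lemma \ref{double},
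\[
\rho^{-1}\sum_i\P(B_i)\lesssim\ell^{-4}\eta\le\ell^{3/2}.
\]
This proves \eqref{step2}.

\medskip\noindent\textbf{Step 3: exchange with the scalar model.} We prove that
\begin{equation}\label{step3}
\Sigma(y,-\eta)\,Q_\Delta(y')\preceq\Sigma(y',\eta)\,Q_\Delta(y+\eta).
\end{equation}

\emph{Indices close to the horizon.} The events $A_i(y,-\eta)$ are disjoint. So the terms of $\Sigma(y,-\eta)$ with $t_i>S-\Delta^{1/4}$ contribute at most $\rho^{-1}\P(E)+\Op$. Here $E$ is the event that $w\in\cG\cap A_i(y,-\eta)$ and $|Y_{t_i}|\le\rho'$ for one of these indices.

On $E$, \eqref{modulus} gives $\min_{[0,S]}Y\ge Y_S-\tO(\Delta^{H/4})$ and $|Y_S|\lesssim\rho$. Fix a $\rho$-net of the unit sphere with $O(\rho^{1-d'})$ points. By (A2), one of its points $e$ satisfies $|v_S-e|\lesssim\rho$. Since $\Delta^{\kappa/8}\le\rho$, (A2) also gives
\[
e\cdot(w_{S-u}-w_S)\ge-\tO(\Delta^{H/4})-\eta u^H,\qquad0\le u\le\Delta^{1/8}.
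\]
For fixed $e$, the left side is a scalar fBm. The term $\eta u^H$ is removed by the shift $\eta\psi_1$ and Lemma \ref{shift}. Molchan's theorem \cite{Mol} states that $\P(\max_{[0,t]}\omega\le1)=t^{-(1-H)+o(1)}$ as $t\to\infty$. By scaling, the last display has probability at most $\Delta^{(1-H)/8-o(1)}$. Hence $\rho^{-1}\P(E)\le C\rho^{-d'}\Delta^{(1-H)/9}\le\Delta^\eps$.

\emph{The other indices.} Fix $i$ with $3\ell\le t_i\le S-\Delta^{1/4}$. Fix $e\in\R^{d'}$ with $\frac12\le|e|\le2$, and put
\[
\bar e=e/|e|,\qquad\Theta_e=G\,\phi_\rho(Y_{t_i})\,\phi_\rho(v_{t_i}-e).
\]
Write $w_{t_i+u}-w_{t_i}=\omega_u\bar e+w^\perp_u$ with $w^\perp$ orthogonal to $\bar e$. Then $\omega$ is a scalar fBm independent of $w^\perp$. Given a second scalar path $\tilde\omega$, let $w'\in\Omega$ be the path obtained by replacing $\omega$ with $\omega'$. Let
\[
E_1=\cG\cap A_i(y,-\eta)\cap\{|Y_{t_i}|\le\rho',\ |v_{t_i}-e|\le\rho'\}.
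\]

\emph{Claim.} Let $w\in E_1$, and let $\tilde\omega\in\cC(y',0;[-1,1])$ be good. Then $\tilde\omega'\in\cC(y,\eta;[-1,1])$. Moreover, if $w'\in\cG$, then $w'\in A_i(y',\eta)$ and $\Theta_e(w)\le(1+\Delta^\eps)\Theta_e(w')$.

To prove the claim, let $\ell_0=\Delta^{\gamma\kappa/4}$ and $J=J_i\cap[-\ell_0,\ell_0]$. By \eqref{scales}, both $\ell_0^\kappa$ and $\Delta^{\gamma/5}$ are at most $\rho$. By (A2), $|v_{t_i}-\bar e|\lesssim\rho$, and so
\begin{equation}\label{frozen}
|Y^i_u(w)-\omega_u|\lesssim\rho\br u^H,\qquad u\in J.
\end{equation}
Thus $\omega\in\cC(y,\tO(\rho);J)$. Lemma \ref{constr} gives the assertion on $\tilde\omega'$, together with $\omega'\in\cC(y',\tO(\rho);J)$ and $\|w'-w\|_\infty\lesssim\Delta^{\gamma/2}$.

Suppose now that $w'\in\cG$. By (A4), the values of $Y$, $v$ and $G$ at $w$ and at $w'$ differ by $\tO(\ell_0^2)$. As $\ell_0\le\rho$, this gives the bound on $\Theta_e$. It also shows that \eqref{frozen} holds for the pair $(w',\omega')$, so $Y^i(w')\in\cC(y',\tO(\rho);J)$. For $u\in J_i\setminus J$ we have $|u|^H\ge\ell_0$, and therefore
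\[
Y^i_u(w')\ge-y\Delta^H-\tO(\ell_0^2)\ge-\tO(\ell_0)|u|^H\ge-\eta|u|^H.
\]
The claim follows.

For fixed $w^\perp$ and $\theta>0$, apply Lemma \ref{exchange} to the following sets, the first and third being regarded as sets of paths $\omega$:
\begin{align*}
A_1&=E_1\cap\{\Theta_e>\theta\},&
A_2&=\cC(y',0;[-1,1])\cap\{\text{good}\},\\
A_3&=\big(A_i(y',\eta)\cap\{(1+\Delta^\eps)\Theta_e>\theta\}\big)\cup\cG^c,&
A_4&=\cC(y,\eta;[-1,1]).
\end{align*}
Including $\cG^c$ in $A_3$ is what spares us any control of the exchanged path itself. Integrate over $w^\perp$ and over $0<\theta<\sup\Theta_e\le\Delta^{-C}$. We obtain
\[
\E[\Theta_e\1_{E_1}]\,p_1(y',0)\le(1+\Delta^\eps)\,\E[\Theta_e\1_{A_i(y',\eta)}]\,p_1(y,\eta)+\Op.
\]
Now integrate over $e$. On the right, $\phi_\rho(v_{t_i}-e)$ has integral at most $1$. On the left, its integral over $\{|v_{t_i}-e|\le\rho'\}$ is $1-\Op$, and this ball lies in $\{\frac12\le|e|\le2\}$ when $w\in\cG$ and $|Y_{t_i}|\le\rho'$. Sum over $i$, use \eqref{prelax}, and divide by $p_1(\infty,0)\ge c\Delta$. Together with the bound near the horizon, this gives \eqref{step3}.

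\medskip\noindent\textbf{Step 4: final step.} By \eqref{modulus}, $N([0,1],y_*)=\Gamma_\Delta+\Op$. So \eqref{step1} and \eqref{step2} give
\[
\Gamma_\Delta\preceq\Sigma(y_*,\eta)\preceq\Sigma(y_*+3\eta,-\eta)\preceq\Gamma_\Delta.
\]
Recall that $Q_\Delta(y_*)=1-\Op$, and let $y\le2y_*$. Using \eqref{step3} with $y'=y_*$,
\[
N(I,y)\preceq\Sigma(y,\eta)\preceq\Sigma(y+3\eta,-\eta)\preceq\Sigma(y_*,\eta)\,Q_\Delta(y+4\eta)\preceq\Gamma_\Delta\,Q_\Delta(y+4\eta).
\]
The lower bound is trivial if $y<3\eta$. Otherwise, \eqref{step3} for the pair $(y_*+3\eta,\,y-3\eta)$ gives
\[
\Gamma_\Delta\,Q_\Delta(y-3\eta)\preceq\Sigma(y_*+3\eta,-\eta)\,Q_\Delta(y-3\eta)\preceq\Sigma(y-3\eta,\eta)\preceq\Sigma(y,-\eta)\preceq N(I,y).
\]
This completes the proof. \qed

\subsection{Proof of Lemmas \ref{shift}, \ref{exchange}, \ref{constr} and \ref{double}}\label{s:lem}

\begin{proof}[Proof of Lemma \ref{shift}]
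Write $w=w^0+\xi\chi/\|\chi\|_\cH$, where $\xi$ is a standard Gaussian vector independent of $w^0$. Then $e$ is a function of $w^0$. Conditioning on $w^0$ gives
\[
\E[\Theta(w+e\chi)]=\E\big[\Theta\,\exp\big(\|\chi\|_\cH\,e\cdot\xi-\tfrac12\|\chi\|_\cH^2|e|^2\big)\big].
\]
The exponential is $1+O(\Delta^{c/2})$ on $\{|\xi|\le\log(1/\Delta)\}$. The contribution of the complement is negligible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exchange}]
\emph{(a) A positive definite kernel.} Let $\mathsf C$ be the covariance of $\omega$. We show that $(|s|^\gamma+|t|^\gamma)\mathsf C(s,t)$ is positive semidefinite for all small $\gamma>0$.

By the spectral representation of fBm, $\mathsf C(s,t)=\mathsf C_+(|s|,|t|)+\mathrm{sgn}(st)\,\mathsf C_-(|s|,|t|)$, where
\[
\mathsf C_\pm(s,t)=c\int_0^\infty\varphi_\pm(s\xi)\varphi_\pm(t\xi)\,\xi^{-1-2H}d\xi,\qquad\varphi_+=1-\cos,\quad\varphi_-=\sin.
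\]
It suffices to treat each of $\mathsf C_\pm$ on $(0,\infty)$. For $0<\Re z<1$, the Mellin transforms $M_\pm(z)=\int_0^\infty\varphi_\pm(\xi)\xi^{-z-1}d\xi$ are
\[
M_+(z)=\frac{\pi}{2\Gamma(1+z)\sin(\pi z/2)},\qquad M_-(z)=\frac{\pi}{2\Gamma(1+z)\cos(\pi z/2)},
\]
where $\Gamma$ is here Euler's function. Since $\xi^{-H}\varphi_\pm\in L^2(d\xi/\xi)$, Plancherel's formula gives
\[
\mathsf C_\pm(s,t)=c'(st)^H\int_\R\mu_\pm(\nu)(s/t)^{i\nu}d\nu,\qquad\mu_\pm(\nu)=M_\pm(H+i\nu)M_\pm(H-i\nu).
\]

The functions $\mu_\pm$ are positive and integrable on $\R$. They are holomorphic and have no zero in the strip $|\Im\nu|\le\frac12\min(H,1-H)$. Their logarithmic derivatives are bounded in that strip. Indeed, the trigonometric factors contribute bounded terms. The Gamma factors contribute the difference of the values of $\Gamma'/\Gamma$ at $1+H\pm i\nu$, which is bounded because $\Gamma'/\Gamma(z)=\log|z|+O(1)$ for $\Re z\ge1$.

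For real $\nu$ and small $|\beta|$, we therefore have $|\mu_\pm(\nu+i\beta)|\le C\mu_\pm(\nu)$ and $|\arg\mu_\pm(\nu+i\beta)|\le C|\beta|$. Moving the contour by $\pm i\gamma/2$ gives
\[
(s^\gamma+t^\gamma)\,\mathsf C_\pm(s,t)=2c'(st)^{H+\gamma/2}\int_\R\Re\,\mu_\pm(\nu+i\gamma/2)\,(s/t)^{i\nu}d\nu.
\]
For small $\gamma$ the real part is positive, which proves (a).

\emph{(b) The exchange does not increase the Gaussian energy.} Restrict the paths to a finite subset of $\R\setminus\{0\}$, on which $\mathsf C$ is an invertible matrix. Let $\mathsf M$ be the diagonal matrix with entries $1-2\lambda(t)$. We have
\[
1-(1-2\lambda(s))(1-2\lambda(t))=2\lambda(s)\lambda(t)\big(|s/r|^\gamma+|t/r|^\gamma\big).
\]
By (a), $\mathsf C-\mathsf M\mathsf C\mathsf M$ is positive semidefinite. Equivalently, $\mathsf C^{-1/2}\mathsf M\mathsf C^{1/2}$ has norm at most $1$. So $\mathsf M$ is a contraction for the norm $\|z\|^2=z^*\mathsf C^{-1}z$.

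The exchange preserves $\omega+\tilde\omega$ and multiplies $\omega-\tilde\omega$ by $\mathsf M$. By the parallelogram law,
\[
\|\omega'\|^2+\|\tilde\omega'\|^2\le\|\omega\|^2+\|\tilde\omega\|^2.
\]
The Gaussian density $\mathsf p$ thus satisfies $\mathsf p(\omega)\mathsf p(\tilde\omega)\le\mathsf p(\omega')\mathsf p(\tilde\omega')$.

\emph{(c) Four functions.} Let $f_1,\dots,f_4\ge0$ be Borel functions on $\R^n$, bounded by a multiple of a Gaussian density. Suppose that $f_1(z)f_2(\tilde z)\le f_3(z')f_4(\tilde z')$ for all $z,\tilde z$, where the exchange has coefficients $\lambda_1,\dots,\lambda_n\in[0,1]$. We claim that
\[
\int f_1\int f_2\le\int f_3\int f_4.
\]

For $n=1$ this is the inequality of \cite{CEM}, and we recall a short proof. We may assume that $\int f_1$ and $\int f_2$ are positive. Let $z(t)$ and $\tilde z(t)$, $0<t<1$, be the quantile functions of the normalized $f_1$ and $f_2$. Then $f_1(z)\dot z=\int f_1$ and $f_2(\tilde z)\dot{\tilde z}=\int f_2$ almost everywhere. The functions $z'(t)$ and $\tilde z'(t)$ are increasing, and the product of their derivatives is at least $\dot z\dot{\tilde z}$. By a change of variables and the Cauchy--Schwarz inequality,
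\[
\int f_3\int f_4\ge\Big(\int_0^1\big(f_3(z')f_4(\tilde z')\,\dot z\,\dot{\tilde z}\big)^{1/2}dt\Big)^2\ge\int f_1\int f_2.
\]
For general $n$, the one-dimensional case shows that the hypothesis is preserved when the last coordinate is integrated out. The claim follows by induction.

\emph{(d) Conclusion.} By inner regularity we may take $A_1$ and $A_2$ compact. We then replace $A_3$ and $A_4$ by the two projections of the image of $A_1\times A_2$, which are compact.

The exchange commutes with restriction to a finite set of times. By (b), we may apply (c) to $f_j=\mathsf p\,\1_{\bar A_j}$, where $\bar A_j$ is the set of restrictions of paths in $A_j$. This gives the inequality for the cylinders over the sets $\bar A_j$. Let the finite set increase to a dense subset of $\R$. By compactness, these cylinders decrease to the sets $A_j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{constr}]
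We have $\lambda(u)\le(r/|u|)^\gamma$ and $1-\lambda(u)\le|u/r|^\gamma$. Also
\[
|\omega'_u-\omega_u|=|\tilde\omega'_u-\tilde\omega_u|\le2K\lambda(u)\br u^H.
\]
Since $\gamma\le H$, the right side is $\tO(r^\gamma)$. This is the last assertion.

For $|u|\ge\Delta^{1/4}$ the right side is $\tO(\Delta^{\gamma/4})|u|^H$, while $3y_*\Delta^H\lesssim\Delta^{3H/4}|u|^H$. So the new constraints hold in this range.

For $|u|\le\Delta^{1/4}$, both paths satisfy the grid constraint, and so do their convex combinations. Off the grid,
\[
\omega'_u\ge-y'\Delta^H-(1-\lambda(u))\,y\Delta^H-\eta\br u^H,
\]
and $(1-\lambda(u))\Delta^H\le(\Delta/r)^\gamma\br u^H=\Delta^{\gamma/2}\br u^H$. The same argument applies to $\tilde\omega'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{double}]
Let $s=\min I-\ell/4$. If $s<0$, the event $\{|\min_IY|\le\delta\}$ is negligible by \eqref{modulus}. Otherwise, let $E$ be any event invariant under the shifts which vanish on $[0,s]$. We show that
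\begin{equation}\label{one}
\P(E,\ |\min_IY|\le\delta)\le C\ell^{-1}\delta\,\P(E)+\Op.
\end{equation}
Put $w^\zeta=w+\zeta e_s\chi_s$ for $0\le\zeta\le\ell$. By Lemma \ref{shift}, the left side of \eqref{one} is at most
\[
\frac2\ell\,\E\Big[\1_{E\cap\cG}\int_0^\ell\1_{|\min_IY(w^\zeta)|\le\delta}\,d\zeta\Big]+\Op.
\]
If the inner integral is not zero, then $|Y_s|\lesssim\ell^H$ by \eqref{modulus} and \eqref{lin}, so that $|v_s|=1+o(1)$. By \eqref{slope}, $\zeta\mapsto\min_IY(w^\zeta)$ then increases with slope at least $1/2$. The inner integral is thus at most $4\delta$, which proves \eqref{one}.

Apply \eqref{one} first to the later of the two sets, with $E$ the condition on the earlier one. This event is invariant by (A1). Then apply \eqref{one} to the earlier set, with $E=\Omega_0$.
\end{proof}

\section{Conclusion}

For killed functionals, the boundary correction is a local property of the noise. It requires only that the distance to the boundary resemble an fBm at small scales and depend stably on the driving path. Three questions remain open here: the optimal exponent $\eps$, the value of $c_H$ for $H\ne1/2$, and payoffs depending on the exit position. The last involves the mean overshoot, and we do not know whether it equals $c_H$ when $H\neq1/2$.

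\appendix
\section{Verification of (A) for the equation \eqref{sde}}

Below, $\cK$ denotes a random variable with moments of all orders, which may change from line to line. Fix $\beta<H$ close to $H$, so that $\beta'=\min(2\beta,1)>H$. Put
\[
X_{s,t}=X_t-X_s,\qquad R^X_{s,t}=X_{s,t}-\sigma(s,X_s)(w_t-w_s).
\]
We prove the following estimates for $s<t$ and for shifts with $\|h\|_*,\|h'\|_*\le1$:
\begin{gather}
\frac{|X_{s,t}(w+h)|}{(t-s)^\beta}+\frac{|R^X_{s,t}(w+h)|}{(t-s)^{\beta'}}\le\cK(w),\label{x1}\\
\frac{|X_{s,t}(w+h)-X_{s,t}(w+h')|}{(t-s)^\beta}+\frac{|R^X_{s,t}(w+h)-R^X_{s,t}(w+h')|}{(t-s)^{\beta'}}\le\cK(w)\|h-h'\|_*.\label{x2}
\end{gather}
We also prove that, for some $\kappa>0$ and whenever $\|w-w'\|_\infty\le1$,
\begin{equation}\label{x3}
\|X(w)-X(w')\|_\infty\le(\cK(w)+\cK(w'))\|w-w'\|_\infty^\kappa.
\end{equation}

\subsection{Additive noise}
Under (E2), let $\Omega_0$ be the set of paths which are $\beta$-H\"older on $[0,T]$. Gronwall's lemma gives $\|X(w)-X(w')\|_\infty\le C\|w-w'\|_\infty$. Since $R^X_{s,t}$ is the integral of the drift over $[s,t]$, the three estimates follow.

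\subsection{Multiplicative noise}
Under (E1), treat time as an additional coordinate and let $p=1/\beta<4$. Let $w^n$ be the dyadic piecewise linear interpolation of $w$ on $[0,T]$. Let $\Omega_0$ be the set on which the lifts $\mathbf w^n$ converge in the $\beta$-H\"older rough path metric, and call the limit $\mathbf w$. Let $\varrho$ be the inhomogeneous $p$-variation distance. Let $\mathcal N(\mathbf w)$ be the largest number of non-overlapping intervals on each of which the $p$-variation of $\mathbf w$ is at least $1$. We use the following known facts.
\begin{enumerate}
\item[(i)] The set $\Omega_0$ has full measure and is stable under shifts. The lift of $w+h$ is the translated rough path $T_h\mathbf w$. The H\"older norm $\|\mathbf w\|_\beta$ has all moments, and $\varrho(\mathbf w,\mathbf w^n)\le\cK2^{-cn}$. See \cite[Chapter 15]{FV} and \cite{FR14}.
\item[(ii)] $\E[e^{C\mathcal N(\mathbf w)}]<\infty$ for every $C$, by \cite{CLL}. For $H>1/2$ this follows from Fernique's theorem, because $p<2$.
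\item[(iii)] For $\|h\|_*\le1$, one has $\|T_h\mathbf w\|_\beta\le C(1+\|\mathbf w\|_\beta)$ and $\mathcal N(T_h\mathbf w)\le C(1+\mathcal N(\mathbf w))$. See \cite[Chapter 9]{FV} and \cite{FR13}.
\item[(iv)] The Jacobian $\mathsf J$ of the flow and its inverse are bounded on $[0,T]$ by $Ce^{C\mathcal N(\mathbf w)}$, see \cite{CLL,FR13}. The derivative of $X_t$ in the direction of a shift $h$ is $\xi_t=\mathsf J_t\int_0^t\mathsf J_u^{-1}\sigma(u,X_u)\,dh_u$, see \cite[Chapter 11]{FV}.
\item[(v)] $\|X(w)-X(w')\|_\infty\le Ce^{C(\mathcal N(\mathbf w)+\mathcal N(\mathbf w'))}\varrho(\mathbf w,\mathbf w')$, by \cite{BFRS}.
\end{enumerate}

Davie's estimate \cite[Chapter 10]{FV}, together with (i)--(iv), gives \eqref{x1}. It also shows that, along any $\bar w=w+\bar h$ with $\|\bar h\|_*\le1$,
\[
|\mathsf J_t-\mathsf J_s|\le\cK(t-s)^\beta,\qquad
\Big|\mathsf J_t-\mathsf J_s-\sum_j\nabla\sigma^j(s,X_s)\,\mathsf J_s\,(\bar w^j_t-\bar w^j_s)\Big|\le\cK(t-s)^{\beta'},
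\]
where the $\sigma^j$ are the columns of $\sigma$.

Let $\xi$ be the derivative of $X$ at $\bar w$ in the direction $\hat h=h-h'$. By (iv), $\|\xi\|_\infty\le\cK\|\hat h\|_*$, and
\begin{align*}
\xi_t-\xi_s&=(\mathsf J_t\mathsf J_s^{-1}-\mathrm{Id})\xi_s+\int_s^t\mathsf J_t\mathsf J_u^{-1}\sigma(u,X_u)\,d\hat h_u\\
&=\sum_j\nabla\sigma^j(s,X_s)\,\xi_s\,(\bar w^j_t-\bar w^j_s)+\sigma(s,X_s)(\hat h_t-\hat h_s)+O\big(\cK\|\hat h\|_*(t-s)^{\beta'}\big).
\end{align*}
The first two terms are bounded by $\cK\|\hat h\|_*(t-s)^\beta$. The remainder is exactly the derivative of $R^X_{s,t}$ in the direction $\hat h$. Integrating along the segment from $h'$ to $h$ gives \eqref{x2}.

For \eqref{x3}, let $\delta=\|w-w'\|_\infty\le1$. The total variation of $w^n-w'^n$ is at most $2^{n+1}\delta$, and that of $w^n$ is at most $2^{n+1}\|w\|_\infty$. The lifts have at most three levels, so
\[
\varrho(\mathbf w^n,\mathbf w'^n)\le C2^{3n}(1+\|w\|_\infty+\|w'\|_\infty)^2\delta.
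\]
Choose $2^n$ of order $\delta^{-1/4}$ and use (i). This bounds $\varrho(\mathbf w,\mathbf w')$ by $(\cK(w)+\cK(w'))\delta^\kappa$ for some $\kappa>0$. Now (ii) and (v) give \eqref{x3}.

\subsection{The distance process}
Let $(Y,v)$ be given by \eqref{Y}. Condition (A1) follows from uniqueness for the equation. On $\{|F|\le r_0/2\}$ we have $\nabla\tilde F\sigma=\nabla F\sigma/\varsigma+O(|F|)$. Hence $\big||v_t|-1\big|\le C|Y_t|$, and outside that set the same bound is trivial. For $s<t$,
\[
R_{s,t}=\nabla\tilde F(s,X_s)R^X_{s,t}+\big[\tilde F(t,X_t)-\tilde F(s,X_s)-\nabla\tilde F(s,X_s)X_{s,t}\big].
\]
The bracket is $O(t-s+|X_{s,t}|^2)$. When $X$ is replaced by another path $\bar X$, the bracket changes by at most
\[
C\big(t-s+|X_{s,t}|^2+|\bar X_{s,t}|^2\big)\|X-\bar X\|_\infty+C\big(t-s+|X_{s,t}|+|\bar X_{s,t}|\big)|X_{s,t}-\bar X_{s,t}|.
\]
The process $v$ is a smooth function of $(t,X_t)$, and $R_{t,s}=-R_{s,t}+(v_t-v_s)\cdot(w_t-w_s)$. So \eqref{x1} and \eqref{x2} give (A2) and (A3) for any $\kappa\le\min(\beta,\beta'-H)$.

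Finally, $Y$ and $v$ are bounded, so \eqref{x3} gives (A4) after decreasing $\kappa$. In the same way, \eqref{x3} shows that every bounded functional of $X$ which is H\"older for the supremum norm is a weight. \qed

\begin{thebibliography}{BMNZ17}\small

\bibitem[AD78]{AD} R.~Ahlswede and D.~E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrsch. verw. Gebiete} 43, 1978.

\bibitem[AGP95]{AGP} S.~Asmussen, P.~Glynn and J.~Pitman. Discretization error in simulation of one-dimensional reflecting Brownian motion. \emph{Ann. Appl. Probab.} 5, 1995.

\bibitem[AuD13]{AuD} F.~Aurzada and S.~Dereich. Universality of the asymptotics of the one-sided exit problem for integrated processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49, 2013.

\bibitem[BFRS16]{BFRS} C.~Bayer, P.~Friz, S.~Riedel and J.~Schoenmakers. From rough path estimates to multilevel Monte Carlo. \emph{SIAM J. Numer. Anal.} 54, 2016.

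\bibitem[BJ21]{BJ} K.~Bisewski and G.~Jasnovidov. On the speed of convergence of discrete Pickands constants to continuous ones. arXiv:2108.00756.

\bibitem[Bog98]{Bog} V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem[BMNZ17]{BMNZ} K.~Borovkov, Y.~Mishura, A.~Novikov and M.~Zhitlukhin. Bounds for expected maxima of Gaussian processes and their discrete approximations. \emph{Stochastics} 89, 2017.

\bibitem[BGK97]{BGK} M.~Broadie, P.~Glasserman and S.~Kou. A continuity correction for discrete barrier options. \emph{Math. Finance} 7, 1997.

\bibitem[BDG21]{BDG} O.~Butkovsky, K.~Dareiotis and M.~Gerencs\'er. Approximation of SDEs: a stochastic sewing approach. \emph{Probab. Theory Related Fields} 181, 2021.

\bibitem[CLL13]{CLL} T.~Cass, C.~Litterer and T.~Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41, 2013.

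\bibitem[CM17]{CEM} D.~Cordero-Erausquin and B.~Maurey. Some extensions of the Pr\'ekopa--Leindler inequality using Borell's stochastic approach. \emph{Studia Math.} 238, 2017.

\bibitem[DL10]{DL} E.~H.~A. Dia and D.~Lamberton. Continuity correction for barrier options in jump-diffusion models. arXiv:1012.3882.

\bibitem[FR13]{FR13} P.~Friz and S.~Riedel. Integrability of (non-)linear rough differential equations and integrals. \emph{Stoch. Anal. Appl.} 31, 2013.

\bibitem[FR14]{FR14} P.~Friz and S.~Riedel. Convergence rates for the full Gaussian rough paths. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50, 2014.

\bibitem[FV10]{FV} P.~Friz and N.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem[GM04]{GM04} E.~Gobet and S.~Menozzi. Exact approximation rate of killed hypoelliptic diffusions using the discrete Euler scheme. \emph{Stochastic Process. Appl.} 112, 2004.

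\bibitem[GM07]{GM07} E.~Gobet and S.~Menozzi. Discrete sampling of functionals of It\^o processes. \emph{S\'eminaire de Probabilit\'es} XL, 2007.

\bibitem[GM10]{GM10} E.~Gobet and S.~Menozzi. Stopped diffusion processes: boundary corrections and overshoot. \emph{Stochastic Process. Appl.} 120, 2010. arXiv:0706.4042.

\bibitem[HLN16]{HLN} Y.~Hu, Y.~Liu and D.~Nualart. Rate of convergence and asymptotic error distribution of Euler approximation schemes for fractional diffusions. \emph{Ann. Appl. Probab.} 26, 2016.

\bibitem[Mol99]{Mol} G.~M. Molchan. Maximum of a fractional Brownian motion: probabilities of small values. \emph{Comm. Math.\ Phys.} 205, 1999.

\bibitem[M\"on26]{Mon} C.~M\"onch. Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion. arXiv:2607.21374.

\bibitem[RT17]{RT} A.~Richard and D.~Talay. Noise sensitivity of functionals of fractional Brownian motion driven stochastic differential equations: results and perspectives. arXiv:1702.03796.

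\bibitem[Sie79]{Sie} D.~Siegmund. Corrected diffusion approximations in certain random walk problems. \emph{Adv. in Appl. Probab.} 11, 1979.

\end{thebibliography}
\end{document}
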